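# A short proof of Poisson statistics for the planar Coulomb gas at intermediate temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padilla-Garza, Peilen and Thoma proved that the microscopic point process of the planar Coulomb gas is asymptotically Poisson in the bulk when $N^{-1}\ll\beta\ll(\sqrt N\log N)^{-1}$. We give a short proof that uses only classical potential theory. It compares the arithmetic and geometric means of the conditional density of one particle given the others. The proof also covers the slightly larger range $N^{-1}\ll\beta\ll(N\log N)^{-1/2}$ and a larger class of potentials.

## 1. The result

Let $g(x)=-\log|x|$ on $\mathbb R^2$. The Coulomb gas with potential $V$ and inverse temperature $\beta=\beta_N$ is the random vector $(x_1,\dots,x_N)\in(\mathbb R^2)^N$ with density proportional to

$$
\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\beta N\sum_iV(x_i)\Big).
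$$

Write $I(\nu)=\iint g(x-y)\,\nu(dx)\nu(dy)$. The equilibrium measure $\mu$ minimizes $\frac12I(\nu)+\int V\,d\nu$ among probability measures.

**Theorem.** *Let $V:\mathbb R^2\to\mathbb R$ satisfy:*

* **(A)** *$\Lambda|x|^2-V$ is subharmonic for some $\Lambda\ge0$. For $V\in C^2$, this means $\Delta V\le4\Lambda$.*
* **(B)** *$\liminf_{|x|\to\infty}V(x)/\log|x|>1$.*

*Let $z$ be an interior point of $\operatorname{supp}\mu$. Suppose that $V$ is $C^2$ near $z$ and that $m:=\Delta V(z)/2\pi>0$. If*

$$
N\beta\to\infty\qquad\text{and}\qquad\beta\sqrt{N\log N}\to0,
$$

*then $\sum_i\delta_{\sqrt N(x_i-z)}$ converges weakly to the Poisson process of intensity $m$. That is, for every continuous, compactly supported $\varphi\ge0$,*

$$
\mathbb E\exp\Big(-\sum_i\varphi\big(\sqrt N(x_i-z)\big)\Big)\longrightarrow\exp\Big(-m\int(1-e^{-\varphi})\Big).
$$

The number $m$ is the density of $\mu$ at $z$; see (F2) below.

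### Previous results

Lambert [L] proved Poisson convergence when $N\beta$ has a finite limit. Thoma [T2] showed that when $\beta\to0$, subsequential limits are *mixed* Poisson processes, without identifying the intensity.

The best result I know in the intermediate regime is Theorem 1 of Padilla-Garza, Peilen and Thoma [PPT]. It gives the conclusion above when $\beta\sqrt N\log N\to0$. Its hypotheses include $\sup\Delta V<\infty$, $V(x)\ge|x|^{2/99}$ for large $|x|$, and $V\in C^2$ with $\Delta V\ge c>0$ near $\operatorname{supp}\mu$. They imply ours.

The condition $N\beta\to\infty$ is stated in the abstract and introduction of [PPT] and is used in its proof. It cannot be dropped: for constant $N\beta$, the intensity is given by the thermal equilibrium measure rather than by $\mu$ [L].

More recently, Boursier and Leblé [BL] studied the limiting gas at fixed $\beta$ and its asymptotics as $\beta\downarrow0$ (I have seen only excerpts of that paper). Dworaczek Guera, Lambert and Peilen [DLP] studied one-dimensional mesoscopic fluctuations at intermediate temperature. I know of no other proof of [PPT, Theorem 1].

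### What is new

The main contribution is the proof. The argument of [PPT] obtains asymptotics for all correlation functions from an exponential concentration inequality for the electric potential. It relies on:

* a Fourier lower bound for the energy and a partition function bound;
* the overcrowding, conditional density and confinement estimates of [T1, T2];
* exponential moment bounds for linear statistics from [S];
* the convergence of thermal equilibrium measures from [AS].

We use none of these. Let $p$ be the conditional density of $x_1$ given the other particles, and set $\rho=\mathbb Ep$ and $u=\mathbb E\log p$. Jensen's inequality gives $e^u\le\rho$. The proof has three steps.

1. Positivity of the Coulomb energy gives $\int(\rho-e^u)\le C\beta\log N$.
2. The function $u$ solves the exact equation $\Delta u=2\pi\beta(N-1)\rho-\beta N\Delta V$. With step 1, the maximum principle forces both $e^u$ and $\rho$ to be close to $m$ near $z$.
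3. A nonnegative random variable whose arithmetic and geometric means are both close to $m$ is close to $m$ in $L^1$. So $p\approx m$, which gives the Poisson limit.

## 2. Preliminaries

### Three classical facts

Besides basic properties of subharmonic functions, we use only the following. Laplacians are taken in the sense of distributions, so that $\Delta g=-2\pi\delta_0$.

**(F1) Positivity.** If $\nu$ is a finite signed measure of total mass zero and $I(\nu)$ converges absolutely, then $I(\nu)\ge0$. For compact support this is [ST, Lemma I.1.8]. In general, restrict $\nu_+$ and $\nu_-$ to large discs, rescale them to equal mass, and use dominated convergence.

**(F2) Frostman's theorem** [ST, Theorem I.1.3]. The measure $\mu$ has compact support and finite energy, and $V\in L^1(\mu)$. For some constant $c_V$, the function

$$
\zeta=g*\mu+V-c_V
$$

satisfies $\zeta\ge0$ on $\mathbb R^2$ and $\zeta=0$ on $\operatorname{supp}\mu$, outside a set that is null for both $\mu$ and Lebesgue measure. Taking Laplacians shows that $\mu$ has density $\Delta V/2\pi$ near $z$.

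**(F3) Newton's theorem.** Let $\chi_s$ be the uniform probability density on the disc $B(0,s)$. Then $g*\chi_s$ equals $g$ outside this disc and $-\log s+\frac12(1-|x|^2/s^2)$ inside it. Hence $k_s:=g-g*\chi_s$ vanishes outside the disc, and

$$
k_s\ge0,\qquad\int k_s=\frac{\pi s^2}4,\qquad\Delta k_s=2\pi(\chi_s-\delta_0).
$$

### Notation

Set

$$
\theta=\beta N,\qquad\tau=\beta(N-1),\qquad\kappa=\beta\sqrt{N\log N},\qquad\ell(x)=\log(1+|x|).
$$

Thus $\tau\sim\theta\to\infty$ and $\beta\log N\le\kappa\to0$. We always take $N$ large. Constants $c,C>0$ do not depend on $N$, while $C_N$ may.

By (A), $V$ is lower semicontinuous and locally integrable. By (B), there is $a>0$ for which the first of the following inequalities holds; the second is elementary:

$$
V\ge(1+a)\ell-C,\qquad -g(x-y)\le\ell(x)+\ell(y).\tag{1}
$$

### The conditional density

Given $x_2,\dots,x_N$, the particle $x_1$ has density

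$$
p(x)=\frac1Z\,e^{-\theta V(x)}\prod_{j=2}^N|x-x_j|^\beta,\qquad Z=Z(x_2,\dots,x_N).
$$

For each fixed $x$, define

$$
\rho(x)=\mathbb E\,p(x),\qquad u(x)=\mathbb E\log p(x).
$$

Then $\rho$ is the density of each particle.

We first check integrability at fixed $N$. By (1), the joint density is at most $C_N\exp(-\frac{a\theta}{1+a}\sum_iV(x_i))$. So $V(x_i)$, $\ell(x_i)$ and $g(x_i-x_j)$, $i\ne j$, are integrable. The same holds for $\log Z$, because

$$
-C_N\le\log Z\le C_N+\beta\sum_{j\ge2}\ell(x_j).
$$

The upper bound follows from (1). For the lower bound, restrict the integral defining $Z$ to the unit disc and apply Jensen's inequality.

By (A), the function $y\mapsto\log p(y)+\Lambda\theta|y-x|^2$ is subharmonic, and hence so is its exponential. Apply the sub-mean value inequality on $B(x,s)$ and take expectations:

$$
\rho\le e^{\Lambda\theta s^2}\,\rho*\chi_s\qquad\text{for every }s>0.\tag{2}
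$$

Jensen's inequality and the choice $s=\theta^{-1/2}$ give

$$
e^u\le\rho\le C\theta.\tag{3}
$$

Finally, taking the expectation of $\log p(x)$ gives

$$
u=-\theta V-\tau\,g*\rho-\mathbb E\log Z.\tag{4}
$$

The potential $g*\rho$ is continuous, since $\rho$ is bounded and $\int\ell\rho<\infty$. In particular, $u$ is continuous near $z$.

## 3. The gap in Jensen's inequality is small

**Lemma 1.** *We have*

$$
\int(\rho-e^u)\,dx\le C\beta\log N\qquad\text{and}\qquad\int|u|\,d\mu\le C\log\theta.
$$

*Proof.* Put

$$
J=\int\rho\,(\log\rho-u),\qquad L=\int\ell\rho,\qquad G=\mathbb E\,g(x_1-x_2).
$$

These are finite by Section 2. Since $1-e^{-t}\le t$, we have $\int(\rho-e^u)\le J$.

*Bounding $J$.* By convexity of $t\log t$,

$$
\int\rho\log\rho\le\mathbb E\int p\log p=\mathbb E\log p(x_1)=-\theta\int V\rho-\tau G-\mathbb E\log Z.
$$

By (4),

$$
\int\rho u=-\theta\int V\rho-\tau I(\rho)-\mathbb E\log Z.
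$$

When we subtract, both $V$ and $Z$ cancel:

$$
J\le\tau\,(I(\rho)-G).\tag{5}
$$

Let $\chi=\chi_{1/N}$ and $\tilde g=g*\chi*\chi$. By (F3),

$$
\tilde g\le g,\qquad\int(g-\tilde g)=\frac{\pi}{2N^2},\qquad\tilde g(0)=\log N+\tfrac14.
$$

Apply (F1) to $(\sum_i\delta_{x_i}-N\rho)*\chi$, take expectations, and use $\rho\le C\theta$:

$$
\begin{aligned}
0&\le N\tilde g(0)+N(N-1)\,\mathbb E\,\tilde g(x_1-x_2)-N^2\int(\tilde g*\rho)\,\rho\\
&\le N(\log N+\tfrac14)+N(N-1)G-N^2I(\rho)+C\theta.
\end{aligned}
$$

Dividing by $N$ gives $(N-1)(I(\rho)-G)\le\log N+C-I(\rho)$. By (1), $-I(\rho)\le2L$. So (5) yields

$$
J\le\beta\,(\log N+C+2L).\tag{6}
$$

*Bounding $L$ and $\int|u|\,d\mu$.* Let $W=\tau\zeta+\beta V$. Since $\theta=\tau+\beta$, equation (4) shows that $u+W$ equals $\tau\,g*(\mu-\rho)$ plus a constant. By (F1),

$$
\int(u+W)\,d\mu-\int(u+W)\,\rho=\tau I(\mu-\rho)\ge0.\tag{7}
$$

By (F2), $\int W\,d\mu=\beta\int V\,d\mu\le C$.

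By (1), $\zeta\ge a\ell-C$. Since also $\zeta\ge0$ a.e. and $\tau\ge4/a$, we have

$$
W\ge(4/a)\zeta-C\ge4\ell-C\quad\text{a.e.}
$$

Hence $\int e^{\ell-W}\le C$, and Jensen's inequality gives

$$
L-J-\int(u+W)\,\rho=\int\rho\log\frac{e^{\ell-W}}{\rho}\le\log\int e^{\ell-W}\le C.
$$

Combine this with (7), and then use (6) and $\beta\log N\to0$:

$$
\int u\,d\mu\ge L-J-C\ge\tfrac12L-C.
$$

On the other hand, $u\le\log(C\theta)$ by (3). It follows that $0\le L\le C\log\theta$ and

$$
\int|u|\,d\mu=2\int u_+\,d\mu-\int u\,d\mu\le C\log\theta.
$$

Since $\theta\le N$, (6) now gives $J\le C\beta\log N$. ∎

## 4. Both means are close to $m$

We use the maximum principle in the following form.

**Lemma 2.** *Let $f=f_N$ be continuous functions on a fixed open disc $D$. Suppose that $\Delta f\ge c\theta$ on $\{f>0\}$ and that $\int_Df_+=o(\theta)$. Then, for each compact $K\subset D$, we have $f\le0$ on $K$ for all large $N$.*

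*Proof.* If a continuous function is subharmonic where it is positive, then its positive part is subharmonic. So $f_+$ is subharmonic.

Fix $b>0$ with $2b<\operatorname{dist}(K,\partial D)$, and let $x\in K$. On $\overline{B(x,b)}$, the sub-mean value inequality gives

$$
f\le\frac1{\pi b^2}\int_Df_+=o(\theta).
$$

The function $F(y)=f(y)-c\theta|y-x|^2/4$ is also subharmonic where it is positive, so $F_+$ is subharmonic. For large $N$, uniformly in $x$, the bound above shows that $F_+=0$ on $\partial B(x,b)$. Therefore $f(x)=F(x)\le0$. ∎

**Lemma 3.** *For every $\varepsilon>0$ there is $r>0$ such that, for all large $N$,*

$$
me^{-3\varepsilon}\le e^u\le\rho\le me^{3\varepsilon}\qquad\text{on }B(z,r).
$$

*Proof.* By (4), near $z$ we have

$$
\Delta u=2\pi\tau\,(\rho-m_N),\qquad m_N:=\frac N{N-1}\,\frac{\Delta V}{2\pi}.\tag{8}
$$

Write $D_j=B(z,jr)$. Choose $r$ so small that $D_5\subset\operatorname{supp}\mu$, that $V$ is $C^2$ on $D_5$, and that $me^{-\varepsilon}\le m_N\le me^{\varepsilon}$ on $D_5$ for large $N$. The density of $\mu$ is then bounded below on $D_5$, so Lemma 1 gives

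$$
\int_{D_5}|u|=o(\theta).\tag{9}
$$

Let $q=\rho-e^u\ge0$ and $s=(\log N/N)^{1/4}$. Then $s\to0$, and by Lemma 1,

$$
\theta s^2=\kappa,\qquad q*\chi_s\le\frac{C\beta\log N}{s^2}=C\kappa.\tag{10}
$$

*Upper bound.* Take $f=u-\log m-2\varepsilon$ on $D_5$. Where $f>0$ we have $\rho\ge e^u>me^{2\varepsilon}$, so (8) gives

$$
\Delta f\ge2\pi\tau m\,(e^{2\varepsilon}-e^{\varepsilon})\ge c\theta.
$$

By (9) and Lemma 2, $e^u\le me^{2\varepsilon}$ on $D_4$. Then (2) and (10) give, on $D_3$,

$$
\rho\le e^{\Lambda\kappa}\,(e^u+q)*\chi_s\le e^{\Lambda\kappa}\,(me^{2\varepsilon}+C\kappa)\le me^{3\varepsilon}.
$$

*Lower bound.* We add to $u$ a small correction that replaces $q$ by its local average in (8). Let $w=\tau\,k_s*q$, which is continuous because $q$ is bounded. Since $q\le\rho\le me^{3\varepsilon}$ on $D_3$, (F3) gives

$$
0\le w\le C\theta s^2=C\kappa\qquad\text{on }D_2.
$$

Also $\Delta w=2\pi\tau(q*\chi_s-q)$, so

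$$
\Delta(u+w)=2\pi\tau\,(e^u+q*\chi_s-m_N).
$$

Take $f=\log m-2\varepsilon-u-w$ on $D_2$. Where $f>0$ we have $e^u<me^{-2\varepsilon}$, so by (10),

$$
\Delta f\ge2\pi\tau\,(me^{-\varepsilon}-me^{-2\varepsilon}-C\kappa)\ge c\theta.
$$

By (9) and Lemma 2, $f\le0$ on $D_1$. Thus $u\ge\log m-2\varepsilon-C\kappa\ge\log m-3\varepsilon$ there. ∎

## 5. Proof of the theorem

Write $p-m=(\sqrt p-\sqrt m)(\sqrt p+\sqrt m)$. The Cauchy–Schwarz inequality and Jensen's inequality $\mathbb E\sqrt p\ge e^{u/2}$ give, at every point,

$$
\big(\mathbb E|p-m|\big)^2\le(\rho+m)^2-4m\big(\mathbb E\sqrt p\big)^2\le(\rho+m)^2-4me^u.
$$

By Lemma 3, therefore,

$$
\sup_{y\in\operatorname{supp}\varphi}\mathbb E\,\big|p(z+y/\sqrt N)-m\big|\longrightarrow0.\tag{11}
$$

Put $y_i=\sqrt N(x_i-z)$, and define

$$
S=\sum_{i\ge1}\varphi(y_i),\qquad S'=\sum_{i\ge2}\varphi(y_i),\qquad\psi(t)=\mathbb E\,e^{-tS}\quad(0\le t\le1).
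$$

Use exchangeability, and then condition on $x_2,\dots,x_N$:

$$
-\psi'(t)=N\,\mathbb E\big[\varphi(y_1)e^{-tS}\big]=\int\varphi(y)e^{-t\varphi(y)}\;\mathbb E\big[p(z+y/\sqrt N)\,e^{-tS'}\big]\,dy.
$$

By (11), the last expectation is $m\,\mathbb E e^{-tS'}+o(1)$, uniformly in $t$ and in $y\in\operatorname{supp}\varphi$. By (3),

$$
0\le\mathbb E\,e^{-tS'}-\psi(t)\le\mathbb E\,\varphi(y_1)\le\frac{C\theta}N\int\varphi\longrightarrow0.
$$

Set $H(t)=m\int(1-e^{-t\varphi})$. We have shown that $\psi'=-H'\psi+o(1)$ uniformly on $[0,1]$, and hence $(e^H\psi)'=o(1)$. Since $e^{H(0)}\psi(0)=1$, it follows that $\psi(1)\to e^{-H(1)}$. This is the theorem. ∎

## Sources of the ideas

Inequality (2) is the standard sub-mean estimate for weighted polynomials; see [A, T2] for versions adapted to Coulomb gases. Smearing charges before using positivity goes back to Onsager [O].

The quantity $J$ is the lautum information [PV] between one particle and the rest. The cancellation of $Z$ in (5) is the one that occurs in the symmetrized relative entropy of Gibbs measures, used for example in [ABTRW].

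Lemma 2 is Caffarelli's nondegeneracy argument for the obstacle problem [C]. Comparison arguments for the thermal equilibrium measure appear in [AS].

That a nearly constant conditional intensity implies nearly Poisson statistics is familiar from Stein's method [SS]. Section 5 proves directly the case we need.
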